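# One election for both extremal ranks: a short hardness proof for all positional scoring rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imber and Kimelfeld proved that, under every positional scoring rule, it is NP-hard to compute a candidate's best and worst possible ranks from partially ordered votes. We prove both statements with one short reduction. From a graph with domination number $\gamma$ we build an election with $m$ candidates in which a designated candidate has best rank exactly $1+\gamma$ and worst rank exactly $m-\gamma$. The proof computes no total scores. It also extends W[2]-hardness of the best rank from plurality to every positional scoring rule. Small variations handle the Bucklin, Copeland and Maximin rules.

## 1. The theorem and its background

A *positional scoring rule* specifies, for each number $m\ge2$ of candidates, natural numbers
$$s(1)\ge\dots\ge s(m),\qquad s(1)>s(m),$$
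computable in time polynomial in $m$. The vectors for different $m$ may be unrelated, and their entries need not be polynomially bounded.

A *complete vote* is a linear order of the candidates. It gives $s(i)$ points to the candidate in position $i$. Candidates are sorted by decreasing total score, with ties resolved by a given linear order, the *tiebreaker*. The *rank* of a candidate is one plus the number of candidates ahead of it.

A *partial vote* is a partial order of the candidates. A *completion* of a list of partial votes extends each one to a linear order. Write $\operatorname{minrank}(c)$ and $\operatorname{maxrank}(c)$ for the least and greatest rank of $c$ over all completions. Given partial votes, a tiebreaker, a candidate $c$ and an integer $k$, we consider two problems:

- **Min:** is $\operatorname{minrank}(c)<k$?
- **Max:** is $\operatorname{maxrank}(c)>k$?

**Theorem 1** (Imber and Kimelfeld [7, Theorems 2 and 3]). *For every positional scoring rule, Min and Max are NP-complete.*

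### Previous results

These problems generalize the possible and necessary winner problems of Konczak and Lang [8]. Theorem 1 was first obtained for restricted classes of rules in [6]. The simplest proof of the full statement that I know of is the one in [7].

That proof reduces Vertex Cover on regular graphs to Min. It uses one family of votes for the edges, an auxiliary candidate, and a second family of votes to compensate for the first. The total scores are then computed, and regularity makes the unwanted terms agree. For Max, it reduces from Independent Set on regular graphs, adds a third family of votes, and computes the totals again.

With parameter $k$, the same paper proves that Min is W[2]-hard for plurality and that Max is W[1]-hard for every positional scoring rule. It also proves both problems NP-complete for Bucklin, Copeland and Maximin. Four of those six results rest on hardness theorems of Xia and Conitzer [10], and the other two have separate reductions.

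### What is new

A vertex set $D$ of a graph $G$ is *dominating* if every vertex belongs to $D$ or has a neighbour in $D$. Let $\gamma(G)$ be the least size of such a set.

**Theorem 2.** *Fix any positional scoring rule. From a graph $G$ with $n\ge1$ vertices one can construct, in polynomial time, an election with $2n+1$ candidates and a candidate $c$ such that*
$$\operatorname{minrank}(c)=1+\gamma(G),\qquad \operatorname{maxrank}(c)=2n+1-\gamma(G).$$
*Each vote leaves at most one pair of candidates unordered.*

Theorem 1 follows at once. So does W[2]-hardness of Min for every positional scoring rule.

The construction uses one kind of gadget, works for arbitrary graphs, and treats both problems in the same election. Each gadget is balanced on its own, so no compensating votes are needed. Each rival of $c$ can only gain points or only lose points, so the amounts never matter.

The ingredients have precedents. Cyclic shifts of a vote are a standard way to control scores; see Baumeister, Roos and Rothe [1]. Dey and Misra [2] use an unordered adjacent pair as an optional transfer of points. Dominating Set is used for plurality in [6, 7]. The new step is to start from an exact tie and place $c$, in the tiebreaker, between one copy of the vertex set that gives points and another that receives them.

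The only external result needed for Theorem 1 is that deciding $\gamma(G)\le h$, given $G$ and $h$, is NP-complete [5]. Section 2 contains the whole proof. Sections 3 and 4 are supplements.

## 2. The proof

**Proof of Theorem 2.** Let $G=(V,E)$, let $\gamma=\gamma(G)$, and put
$$A=\{(u,v)\in V\times V:\ u=v\ \text{ or }\ uv\in E\}.$$

*Step 1: the election.* The $m=2n+1$ candidates are $c$ and two copies of $V$, namely $X=\{x_v:v\in V\}$ and $Y=\{y_v:v\in V\}$. The tiebreaker lists $X$, then $c$, then $Y$. Choose a position $\ell$ with $s(\ell)>s(\ell+1)$.

For each $(u,v)\in A$, take any linear order with $x_u$ in position $\ell$ and $y_v$ in position $\ell+1$. Cast its $m$ cyclic shifts as a *block* of votes. In the unshifted vote, erase the comparison between $x_u$ and $y_v$. Since these two are adjacent, the result is a partial order with exactly two extensions: keep the pair, or swap it.

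*Step 2: who is ahead of $c$.* If nothing is swapped, every candidate occupies every position once per block, so all scores are equal. Swapping $(u,v)$ moves $s(\ell)-s(\ell+1)>0$ points from $x_u$ to $y_v$ and changes nothing else. Thus the score of $c$ is fixed, members of $X$ can only lose points, and members of $Y$ can only gain points. By the choice of tiebreaker,

$$
\begin{aligned}
x_u\text{ is ahead of }c&\iff x_u\text{ takes part in no swap},\\
y_v\text{ is ahead of }c&\iff y_v\text{ takes part in some swap}.
\end{aligned}
\tag{$*$}
$$

*Step 3: the best rank.* In any completion, the subscripts of the candidates ahead of $c$ form a dominating set. Indeed, for each vertex $u$, either $x_u$ is ahead, or some $(u,v)\in A$ is swapped and then $y_v$ is ahead. So at least $\gamma$ candidates are ahead of $c$.

Conversely, take a minimum dominating set $D$ and swap exactly the pairs $(u,v)\in A$ with $v\in D$. Every $x_u$ takes part in a swap, so the candidates ahead of $c$ are exactly the $y_v$ with $v\in D$. Hence $\operatorname{minrank}(c)=1+\gamma$.

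*Step 4: the worst rank.* The relation $A$ is symmetric, and $(*)$ is unchanged when we exchange $x$ with $y$ and "ahead of" with "behind". Step 3 therefore also shows that the least possible number of candidates behind $c$ is $\gamma$. Hence $\operatorname{maxrank}(c)=m-\gamma$. ∎

**Proof of Theorem 1.** Both problems are in NP: guess a completion and compute the rank. By Theorem 2,
$$\gamma(G)\le h\iff \operatorname{minrank}(c)<h+2\iff \operatorname{maxrank}(c)>2n-h.$$
So both are NP-hard. ∎

## 3. Parameterized hardness

With parameter $h$, deciding $\gamma(G)\le h$ is W[2]-hard [3]. Our reduction to Min has $k=h+2$, which gives the following.

**Corollary 3.** *For every positional scoring rule, Min is W[2]-hard with parameter $k$, even if each vote leaves at most one pair unordered.*

The reduction to Max in [7] yields W[1]-hardness as a by-product. Our blocks recover this too. Let $\alpha(G)$ be the largest size of an independent set. Deciding $\alpha(G)\ge h$ is W[1]-hard with parameter $h$ [4].

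**Proposition 4** ([7]). *For every positional scoring rule, Max is W[1]-hard with parameter $k$.*

**Proof.** Use the candidates $V\cup\{c,d\}$, with $c$ last in the tiebreaker. Choose $\ell$ with $\delta=s(\ell)-s(\ell+1)>0$. For each edge $uv$, cast two blocks as in Step 1. In the first, the swap is already made and moves $\delta$ points from $u$ to $d$. In the second, the swap is optional and moves $\delta$ points from $v$ to $u$.

In effect, starting from a tie, one freely chosen endpoint of each edge pays $\delta$ points to $d$. The candidates ahead of $c$ are $d$ and the vertices that never pay. These vertices form an independent set, and any independent set can be exempted from paying. Thus $\operatorname{maxrank}(c)=2+\alpha(G)$, which exceeds $h+1$ exactly when $\alpha(G)\ge h$. ∎

## 4. Bucklin, Copeland and Maximin

We use the definitions of [7]. The *margin* of $a$ over $b$ is the number of votes preferring $a$ to $b$ minus the number preferring $b$ to $a$.

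- The *Bucklin* score of $a$ is the least $t$ such that more than half of the votes put $a$ in the top $t$ positions. Smaller is better.
- The *Copeland* score of $a$ is the number of candidates over which $a$ has positive margin. Larger is better.
- The *Maximin* score of $a$ is, up to an increasing affine transformation, its least margin over another candidate. Larger is better.

**Theorem 5.** *For each of these rules, Min and Max are NP-complete.*

This result is due to [7]. We derive all six cases from the argument of Section 2.

**Proof.** Membership in NP is as before. Keep $A$, $X$, $Y$ and $c$. For $F\subseteq A$, let $F_1$ and $F_2$ be its sets of first and second coordinates. If $F$ is the set of swapped pairs, the rank prescribed by $(*)$ is
$$\rho(F)=1+n-|F_1|+|F_2|.$$
Steps 3 and 4 show that $\min_F\rho(F)=1+\gamma$ and $\max_F\rho(F)=2n+1-\gamma$. It suffices to realize these two values as extremal ranks. All the constructions below take polynomial time.

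*Bucklin.* Add a candidate $d$ and set $\ell=n+1$, so that $m=2\ell$. Cast the $B=|A|\ge1$ blocks of Step 1, and one further complete vote listing $X,c,Y,d$ in that order. Put $c$ last in the tiebreaker. There are $2B\ell+1$ votes, so a majority means at least $B\ell+1$.

For $t\ne\ell$, the blocks put each candidate in the top $t$ exactly $Bt$ times, regardless of swaps. So nobody has a majority at depth $\ell-1$, and everybody has one at depth $\ell+1$. At depth $\ell$ the counts are:

| Candidate | Appearances in the top $\ell$ |
|---|---|
| $c$ | $B\ell+1$ |
| $d$ | $B\ell$ |
| $x_u$ | $B\ell+1$ minus its number of swaps |
| $y_v$ | $B\ell$ plus its number of swaps |

Thus $c$ has score $\ell$, and the candidates ahead of it are exactly the others with score $\ell$. So $(*)$ holds, $d$ is behind $c$, and the rank of $c$ is $\rho(F)$.

For the other two rules we use McGarvey's device [9]. In a vote, $R$ denotes any order of the candidates not otherwise listed. A vote and its reverse together contribute zero to every margin. The two votes $(a,b,R)$ and $(R^{\mathrm{rev}},a,b)$ add $2$ to the margin of $a$ over $b$ and affect no other pair.

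*Copeland.* Add $2n$ dummy candidates. Let $L$ list $X$, $Y$, $c$ and the dummies in that order, and use $L$ as the tiebreaker. Place the $4n+1$ candidates around a circle in this order. Let $H$ be the tournament in which each candidate beats the next $2n$. In particular, every $x_u$ beats every $y_v$ in $H$.

Cast $L$ once, and apply McGarvey's device to each arc of $H$ that disagrees with $L$. Every arc of $H$ now has margin $1$. For each $(u,v)\in A$, cast $(x_u,y_v,R)$ and its reverse, and erase the comparison between $x_u$ and $y_v$ in the first of these two votes.

Without swaps, all Copeland scores equal $2n$. Swapping $(u,v)$ reverses just the arc from $x_u$ to $y_v$, so it moves one point from $x_u$ to $y_v$. Thus $(*)$ holds, the dummies stay behind $c$, and the rank of $c$ is $\rho(F)$.

*Maximin.* Add a candidate $d$, and put $c$ last in the tiebreaker. Use McGarvey's device to give $c$ margin $2$ over $d$ and to give $d$ margin $2$ over each $y_v$, leaving all other pairs tied. For each $(u,v)\in A$, cast the vote
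$$(x_u,d,y_v,R)\ \text{ for Min},\qquad (d,x_u,y_v,R)\ \text{ for Max},$$
together with its reverse. In the unreversed vote, erase the comparisons of $y_v$ with $x_u$ and $d$. Then $y_v$ may take any of the first three positions.

Given a completion, let $F$ be the set of pairs $(u,v)$ in whose vote $y_v$ passes $x_u$, and let $F'$ be the set in whose vote $y_v$ passes $d$. The least margin of $c$ is always $0$, so another candidate is ahead of $c$ exactly when it has no negative margin. This never holds for $d$. It holds for $x_u$ exactly when $u\notin F_1$, and for $y_v$ exactly when $v\in F'_2$. The rank of $c$ is therefore
$$1+n-|F_1|+|F'_2|.$$

In the election for Min we have $F\subseteq F'$, so the rank is at least $\rho(F)$. In the election for Max we have $F'\subseteq F$, so the rank is at most $\rho(F)$. In both elections, every $F\subseteq A$ occurs with $F'=F$: put $y_v$ first when $(u,v)\in F$, and third otherwise. The relevant extremal ranks are thus $\min_F\rho(F)$ and $\max_F\rho(F)$, respectively. ∎

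Throughout this paper $k$ is part of the input. The separate results of [7] for fixed $k$ are not reproved here.
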